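\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Stable surface subgroups]{Almost every right-angled Coxeter group
has a stable surface subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the random right-angled Coxeter group contains a stable closed
hyperbolic surface subgroup at every density from $1/n$ to $1-n^{-\beta}$,
for any $\beta<1/4$. This proves a strong form of a conjecture of Behrstock
on circles in Morse boundaries. We also construct a right-angled Coxeter
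group of quadratic divergence whose Morse boundary contains a circle,
although all of its stable subgroups are virtually free.
\end{abstract}

\maketitle

\section*{Introduction}

Behrstock \cite{Beh} built right-angled Coxeter groups which have quadratic
divergence and contain a stable surface subgroup, and hence have a circle in
their Morse boundary. In this note we show that this behavior is generic,
and that the circle can also occur without the subgroup.

Write $W_\Gamma$ for the right-angled Coxeter group of a graph $\Gamma$, and
$\G(n,p)$ for the random graph on $n$ vertices with edge probability
$p=p(n)$. An event holds \emph{a.a.s.}\ if its probability tends to $1$ as
$n\to\infty$.

\begin{mainthm}\label{A}
Let $\beta<1/4$, let $1/n\le p\le 1-n^{-\beta}$, and let
$\Gamma\in\G(n,p)$. Then a.a.s.\ $W_\Gamma$ contains a stable closed
hyperbolic surface subgroup.
\end{mainthm}

\begin{mainthm}\label{B}
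There is a finite triangle-free graph $\Omega$ such that $W_\Omega$ has
quadratic divergence, the Morse boundary of $W_\Omega$ contains an embedded
circle, and every stable subgroup of $W_\Omega$ is virtually free.
\end{mainthm}

These theorems answer the following questions.
\begin{itemize}
\item (Behrstock \cite[Conjecture~4.1]{Beh}): At densities above $1/n$ and
bounded away from $1$, does the random right-angled Coxeter group a.a.s.\
have circles in its Morse boundary? It does.
\item How common are counterexamples to the three questions treated in
\cite{Beh}? All but a vanishing proportion of the graphs on $n$ labeled
vertices give a counterexample to all three.
\item If the Morse boundary of a right-angled Coxeter group contains a
circle, must the group have a one-ended stable subgroup? It need not.
\end{itemize}

The strongest earlier result we know in the direction of Theorem~\ref{A} is
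due to Susse \cite{Sus}, who proved it when $np\to\infty$ and
$p<(1/\sqrt2-\epsilon)\sqrt{\log n/n}$. His surfaces, like Behrstock's,
come from induced cycles. He also showed that this method can go no
further: once $p>(1/\sqrt2+\epsilon)\sqrt{\log n/n}$, a.a.s.\ every stable
special subgroup is virtually free.

We pass this barrier by replacing each vertex of a pentagon by a clique of
size $k$, and each reflection by the product of the generators in its
clique. For constant $p$, the random graph contains such a configuration
when $k$ is below roughly $\frac23\log_{1/p}n$, and the resulting subgroup
is typically stable when $k$ is above roughly $\frac12\log_{1/p}n$.
Products over cliques are a familiar source of homomorphisms between
right-angled groups, see \cite{KK}, and our count is modeled on the second
moment count of cliques in \cite{BE}. To recognize Morse geodesics we rely
on \cite{CL,CCT}.

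\section{The constructions}

\subsection{Conventions}

Graphs are finite and simplicial, and we identify a set of vertices with the
subgraph it induces. The empty set counts as a clique. A set of vertices is
a \emph{join} if it has a partition into non-empty parts $P,Q$ with every
vertex of $P$ adjacent to every vertex of $Q$. It is \emph{wide} if it has
such a partition in which neither part is a clique.

The Davis complex $\Sigma_\Gamma$ is a CAT(0) cube complex whose
$1$--skeleton is the Cayley graph of $W_\Gamma$. Geodesics will be edge
paths. A word is \emph{reduced}, that is, it labels a geodesic, if and only
if any two occurrences of the same letter are separated by a letter which
does not commute with it. See \cite{Dav} for background.

A finitely generated subgroup is \emph{stable} if it is undistorted and any
two of its elements are joined by an $M$--Morse geodesic, for a single Morse
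gauge $M$ \cite{DT}. An element of infinite order is \emph{Morse} if it
generates a stable subgroup. Every element of infinite order in a stable
subgroup is Morse.

The following is due to Cordes--Levcovitz for rays \cite[Theorem~D]{CL}, and
to Cashen--Chu--Tao in the uniform version which we use
\cite[Theorem~3.31]{CCT}.

\begin{thm}\label{morse}
For each graph $\Gamma$ and integer $L$ there is a Morse gauge $M$ with the
following property. If no subpath of length $L$ of a geodesic $\gamma$ in
$\Sigma_\Gamma$ has all its labels in one wide set, then $\gamma$ is
$M$--Morse.
\end{thm}

We will also use that a quasi-isometric embedding of $\mathbb H^2$ whose
image has uniformly Morse geodesics between its points induces a topological
embedding of the circle in the Morse boundary \cite[Proposition~4.2]{Cor}.

\subsection{Clique polygons}

Let $m\ge5$. A \emph{Morse clique polygon} in $\Gamma$ is a family of
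disjoint non-empty sets of vertices $K_i$, indexed by $i\in\Z/m$, such that:
\begin{enumerate}
\item[(i)] each $K_i\cup K_{i+1}$ is a clique;
\item[(ii)] for $j\notin\{i-1,i,i+1\}$, the set $K_i\cup K_j$ is not a join;
\item[(iii)] for $j\notin\{i-1,i,i+1\}$, the vertices adjacent to every
vertex of $K_i\cup K_j$ form a clique.
\end{enumerate}
When the $K_i$ are single vertices, this is an induced cycle containing no
diagonal of an induced square, as in \cite{Beh,Sus}. In general we allow
many edges between $K_i$ and $K_j$.

\subsection{The graph $\Omega$}

For a prime power $t$, let $\Lambda$ be the incidence graph of a generalized
quadrangle of order $(t,t)$, see \cite{PT}. This is a $(t+1)$--regular
bipartite graph with $O(t^3)$ vertices, girth $8$ and diameter $4$. We color
the vertices on one side with the colors $1,3$ and those on the other side
with the colors $2,4$.

\begin{lem}\label{extend}
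For large $t$ the coloring can be chosen so that the following holds for
each odd color $i$ and even color $j$. Every embedded path with three or
four vertices extends to an $8$--cycle whose remaining vertices have colors
in $\{i,j\}$.
\end{lem}

\begin{proof}
Fix a path $v_1v_2v_3v_4$. Let $x\ne v_3$ be a neighbor of $v_4$, and let
$y\neq v_2$ be a neighbor of $v_1$. These vertices lie on opposite sides, so
they are at distance at most $3$. They are also joined by a non-backtracking
path of length $5$. As the girth is $8$, the two paths form an $8$--cycle
$v_1v_2v_3v_4\,x\,x'y'y$.

Match the $t$ choices of $x$ bijectively with the $t$ choices of $y$. This
gives $t$ cycles, and their sets $\{x,x',y',y\}$ are pairwise disjoint.
Indeed, these four vertices are at distances $1,2,3,4$ from $v_4$, so a
shared vertex would play the same role in both cycles. Moreover $x'$
determines $x$ and $y'$ determines $y$, since there are no $4$--cycles.

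Color each vertex independently and uniformly with one of its two permitted
colors. The probability that none of the $t$ cycles has the required colors
is $(15/16)^t$. There are $O(t^6)$ paths and four pairs $(i,j)$, so for
large $t$ some coloring works for all paths with four vertices.

Given a path $v_1v_2v_3$, extend it arbitrarily by a vertex $v_4$. The case
already proved gives a neighbor $v_0\ne v_2$ of $v_1$ with color in
$\{i,j\}$. Now apply that case to $v_0v_1v_2v_3$.
\end{proof}

Fix such a coloring, and let $\Lambda_i$ be the set of vertices of color
$i$. Obtain $\Omega$ from $\Lambda$ by adding ten vertices $a_i,b_i$, for
$0\le i\le4$. For $1\le i\le 4$, join each of $a_i,b_i$ to every vertex of
$\Lambda_i\cup\{a_0,b_0\}$. Each new vertex has an edgeless link, so
$\Omega$ is triangle-free. For $0\le i\le 4$ we have $\lk(a_i)=\lk(b_i)$,
and the set $\{a_i,b_i\}\cup\lk(a_i)$ is wide.

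\section{Properties}

\subsection{Stable surface subgroups}

\begin{prop}\label{polygon}
If $\Gamma$ contains a Morse clique polygon, then $W_\Gamma$ contains a
stable closed hyperbolic surface subgroup.
\end{prop}

\begin{proof}
Let $r_i$ be the product of the vertices of $K_i$, and let
$k=\max_i|K_i|$. Let $C$ be the $m$--cycle with vertices $t_i$,
$i\in\Z/m$. By (i), the assignment $t_i\mapsto r_i$ defines a homomorphism
$\psi\colon W_C\to W_\Gamma$. Given a reduced word $w$ in the $t_i$, let
$\hat w$ be obtained by replacing each $t_i$ by a \emph{block} which lists
the vertices of $K_i$.

The word $\hat w$ is reduced. To see this, consider two occurrences of a
letter $x\in K_i$. They lie in different blocks. Since $w$ is reduced,
between them lies a block $K_j$ with $j\notin\{i-1,i,i+1\}$. By (ii), $x$ is
not adjacent to every other vertex of $K_i\cup K_j$. As $K_i$ is a clique,
some letter of $K_j$ does not commute with $x$, as required. It follows that
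$\psi$ is injective and has undistorted image.

A subword of $\hat w$ of length $4k$ contains three consecutive complete
blocks. Since $C$ has no triangles, any three consecutive letters of $w$
include two which do not commute. So the subword uses every letter of
$K_i\cup K_j$, for some $j\notin\{i-1,i,i+1\}$. Suppose its letters lie in a
wide set with parts $P,Q$. By (ii), $K_i\cup K_j$ lies in one part, say $P$.
Then $Q$ is a clique by (iii), a contradiction.

By Theorem~\ref{morse}, the words $\hat w$ label uniformly Morse geodesics,
so $\psi(W_C)$ is stable. Finally, $W_C$ is the reflection group of a
right-angled hyperbolic $m$--gon, so it has a closed hyperbolic surface
subgroup of finite index.
\end{proof}

\subsection{Clique pentagons in random graphs}

Given positive integers $\mathbf k=(k_1,\dots,k_5)$, indexed modulo $5$, let
$B_{\mathbf k}$ be the graph made of five disjoint cliques of these sizes,
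together with all edges between consecutive cliques. For a set $J$ of its
vertices, let $\|J\|$ be the number of edges of $B_{\mathbf k}$ inside $J$.
Put
\[
\rho=\max_{J\neq\emptyset}\frac{\|J\|}{|J|},
\qquad s=\min_i\,(k_i+k_{i+2}).
\]

\begin{prop}\label{random}
Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] The tuple $\mathbf k$ is fixed, $np^\rho\to\infty$, and
$np^s\to0$.
\item[(b)] We have $k_1=\dots=k_5=k$, where $k=k(n)$, and each of
\[
k^2p^{-1/2}/n,\qquad kp^{-3k/2}/n,\qquad np^{2k},\qquad kp^{k/2}
\]
tends to $0$.
\end{enumerate}
Then a.a.s.\ $\Gamma\in\G(n,p)$ contains a Morse clique polygon.
\end{prop}

\begin{proof}
Fix disjoint sets of vertices $V_1,\dots,V_5$, each of size
$n'=\lfloor n/5\rfloor$. A \emph{frame} is a tuple $K=(K_1,\dots,K_5)$ with
$K_i\subset V_i$ and $|K_i|=k_i$. It is \emph{realized} if it satisfies (i).
Let $X$ be the number of realized frames. We first show that $X$ is
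concentrated, and then that most realized frames satisfy (ii) and (iii).

Fix a frame $K$ and identify its union with the vertex set of
$B_{\mathbf k}$. Choose a frame $K'$ uniformly at random, and let
$J=\bigcup_i(K_i\cap K'_i)$. Exactly $\|J\|$ edges are required by both
frames, so
\[
\frac{\E[X^2]}{(\E X)^2}=\E\big[p^{-\|J\|}\big].
\]
With $k=\max_ik_i$, the probability that $|J|=j$ is at most
$\binom{5k}{j}(k/n')^j$.

In case (a) we have $\|J\|\le\rho|J|$. So the event $|J|=j\ge1$ contributes
at most $\theta^j$ to the expectation, where $\theta=5k^2p^{-\rho}/n'$ tends
to $0$.

In case (b), let $u=\min\{j,3k\}$. All degrees in $B_{\mathbf k}$ are less
than $3k$, so $|J|=j$ implies $\|J\|\le ju/2$. Also
$\binom{5k}{j}\le(5ek/u)^j$. So the event $|J|=j\ge1$ contributes at most
\[
\Big(\frac{5ek^2}{n'}\cdot\frac{p^{-u/2}}{u}\Big)^{j}.
\]
The function $p^{-u/2}/u$ has convex logarithm, so its maximum on $[1,3k]$
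is attained at an endpoint. Thus the contribution is at most $\theta^j$,
where now
\[
\theta=\frac{5e}{n'}\max\{k^2p^{-1/2},\,kp^{-3k/2}\}\to0 .
\]

In both cases $\E[X^2]/(\E X)^2\le1+\sum_{j\ge1}\theta^j\to1$. By
Chebyshev's inequality, a.a.s.\ $X>\frac12\E X$.

Now condition on a given frame $K$ being realized. All pairs of vertices not
involved in (i) are still edges independently with probability $p$. We claim
that (ii) and (iii) hold with probability $1-o(1)$.

Consider (ii). In case (a) we have $p\to0$, so with probability $1-o(1)$
there is no edge between any $K_i$ and $K_{i+2}$, and then (ii) holds. In
case (b), suppose $K_i\cup K_{i+2}$ is a join. Say its smaller part has $a$
vertices in $K_i$ and $b$ vertices in $K_{i+2}$, and let $j=a+b\le k$. The
join then forces
\[
a(k-b)+b(k-a)\ \ge\ kj-j^2/2\ \ge\ kj/2
\]
specified edges between $K_i$ and $K_{i+2}$. So (ii) fails with probability
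at most $5\sum_{j\ge1}(2kp^{k/2})^j$, which tends to $0$.

Consider (iii). With probability at least $1-5np^s=1-o(1)$, no vertex
outside the frame is adjacent to all of $K_i\cup K_{i+2}$, for any $i$. When
(ii) holds, no vertex of $K_{i+3}$ is adjacent to all of $K_i$, and no
vertex of $K_{i+4}$ is adjacent to all of $K_{i+2}$. The common neighbors of
$K_i\cup K_{i+2}$ are then exactly the vertices of the clique $K_{i+1}$.
This proves the claim.

Hence the expected number of realized frames which fail (ii) or (iii) is
$o(\E X)$. By Markov's inequality there are a.a.s.\ fewer than $\frac12\E X$
of them, so some realized frame is a Morse clique polygon.
\end{proof}

\subsection{Quadratic divergence}

We now turn to the graph $\Omega$.

\begin{prop}\label{quad}
The divergence of $W_\Omega$ is quadratic.
\end{prop}

\begin{proof}
For $0\le i\le4$, the pair $\{a_i,b_i\}$ together with any two vertices of
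$\lk(a_i)$ spans an induced square. The squares in the $i$th family all
share the diagonal $\{a_i,b_i\}$. For $i\geq 1$, the square on
$a_0,b_0,a_i,b_i$ belongs to both the $0$th and the $i$th family. The five
families cover all the vertices, so $\Omega$ has the $\mathcal{CFS}$
property: its vertices are covered by a set of induced squares which is
connected under the relation of sharing a diagonal.

The graph $\Omega$ is not a join, because $a_0$ is non-adjacent to $b_0$ and
to all of $\Lambda$, while every other new vertex is non-adjacent to some
vertex of $\Lambda$. A $\mathcal{CFS}$ graph which is not a join gives
quadratic divergence, by \cite[Theorem~1.1]{DaT} and
\cite[Proposition~3.1]{BFRHS}.
\end{proof}

\subsection{A Morse plane}

We build a plane outward from a base point, steering it away from the wide
subgroups. This is in the spirit of the filters of \cite{MRT,CL} and of the
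picture sketched in \cite{GKLS}.

\begin{prop}\label{plane}
The complex $\Sigma_\Omega$ contains a convex subcomplex which is
quasi-isometric to $\mathbb H^2$ and whose geodesics are uniformly Morse in
$\Sigma_\Omega$.
\end{prop}

\begin{proof}
Let $Y$ be the CAT(0) square complex dual to the tiling of $\mathbb H^2$ by
regular right-angled octagons. The eight walls dual to the edges at a vertex
$g$ are the \emph{walls at} $g$. They are cyclically ordered, and two of
them cross exactly when they are consecutive. If $g'$ is the neighbor of $g$
across a wall $h$, then the two walls consecutive to $h$ are the same at $g$
and at $g'$.

Fix a vertex $o$. Call a wall at $g$ \emph{inner} if it separates $g$ from
$o$. Inner walls at $g$ pairwise cross, so for $g\ne o$ there are one or two
of them. The carrier of a wall $h$ is convex, so it has a unique vertex
nearest to $o$; we say $h$ is \emph{new} at that vertex. A wall at $g$ is
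new at $g$ if and only if it is neither an inner wall at $g$ nor consecutive
to one.

\emph{Step 1: labeling the walls.} We label the walls by vertices of
$\Lambda$, and give each wall the color of its label, so that at every
vertex $g$:
\begin{enumerate}
\item the eight labels, in cyclic order, form an $8$--cycle of $\Lambda$;
\item no new wall has the same color as an inner wall.
\end{enumerate}
Each wall is labeled at the vertex where it is new, by induction on the
distance from $o$. At $o$, use any $8$--cycle.

At $g\ne o$, the walls already labeled are the inner walls and the walls
consecutive to them. These form an arc of three or four walls. An inner wall
and its two neighbors are also three consecutive walls at a vertex closer to
$o$. So, by (1) at that vertex, the labels along the arc form a
non-backtracking path, which is embedded since the girth is $8$. The inner
walls use at most one odd color and at most one even color. Choose an odd
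color and an even color which they do not use, and label the new walls by
Lemma~\ref{extend}. Then (1) and (2) hold at $g$.

\emph{Step 2: a geodesic in $Y$ whose walls all have one color has length at
most $2$.} We first show that if $h$ is an inner wall at $g$ and $f$ is a
wall at $g$ which is not inner, then their colors differ. This is clear if
$f$ is new at $g$, or if $f$ crosses $h$. Otherwise there is a second inner
wall $h'$ such that $h,h',f$ are consecutive. Let $g'$ be the neighbor of
$g$ across $h'$. At $g'$ the walls $h,h',f$ are still consecutive, $h$ is
inner, and $h'$ is not. Any other inner wall at $g'$ is the neighbor of $h$
on the side away from $h'$. Hence $f$ is new at $g'$, and (2) applies.

Now consider an interior vertex of a geodesic of one color. The two walls
which the geodesic crosses there have the same color, so they do not cross
each other and are not both inner. By the previous paragraph, neither is
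inner. But the wall separating two adjacent vertices is inner at one of
them. So the geodesic has at most one interior vertex.

\emph{Step 3: the embedding.} Give each edge of $Y$ the label of its wall.
Each square of $Y$ reads a defining commutator of $W_\Omega$, and $Y$ is
simply connected, so there is a label-preserving cubical map
$Y\to\Sigma_\Omega$. It identifies the link of each vertex with an
$8$--cycle of $\Lambda$. Such a cycle is induced in $\Lambda$, and hence in
$\Omega$. So the map is a local isometry, and it embeds $Y$ as a convex
subcomplex \cite[Proposition~II.4.14]{BH}. In particular, geodesics of $Y$
are labeled by reduced words.

Suppose such a word has all its letters in a wide set with parts $P,Q$.
Since $\Lambda$ has no $4$--cycles, one part, say $Q$, has at most one
vertex in $\Lambda$. Then $Q$ contains a vertex outside $\Lambda$, so all
vertices of $P\cap\Lambda$ have the same color. A letter from $Q\cap\Lambda$
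commutes with all the other letters of the word, so it occurs at most once.
By Step~2 the word has length at most $2+1+2=5$. Theorem~\ref{morse}, with
$L=6$, finishes the proof.
\end{proof}

\subsection{Free subgroups}

\begin{prop}\label{free}
Let $H$ be a finitely generated subgroup of $W_\Omega$ in which every
element of infinite order is Morse. Then $H$ is virtually free.
\end{prop}

\begin{proof}
The commutator subgroup of $W_\Omega$ has finite index and is torsion-free,
so we may assume that it contains $H$. Then $X=H\backslash\Sigma_\Omega$ is
a square complex with fundamental group $H$. Its cells are embedded, its
edges are labeled by vertices of $\Omega$, and the labels identify the link
of each vertex with $\Omega$.

An element of infinite order in a product of two infinite special subgroups
has a power lying in a copy of $\Z^2$, so it is not Morse. Thus $H$ meets
every conjugate of a wide special subgroup trivially. Let $z$ be a vertex of
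$\Omega\setminus\Lambda$. The set $\lk(z)$ is edgeless and lies in a wide
set. An embedded cycle in $X$ with labels in $\lk(z)$ would therefore read a
reduced word, and give a non-trivial element of $H$ in a conjugate of a wide
special subgroup. Hence:
\begin{equation}\tag{$*$}\label{forest}
\text{the edges of $X$ with labels in $\lk(z)$ form a forest.}
\end{equation}

We claim that any finite subcomplex of $X$ which contains a square has an
edge lying in exactly one of its squares. If not, the union $Z$ of its
squares is a non-empty finite complex in which every edge lies in at least
two squares.

Suppose an edge of $Z$ has label $z\notin\Lambda$. Slide this edge across a
square of $Z$ to the opposite side, then across a different square of $Z$,
and continue forever. One of its endpoints traces an infinite
non-backtracking path in $Z$ with labels in $\lk(z)$. Since $Z$ is finite,
this contradicts \eqref{forest}.

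So all labels in $Z$ lie in $\Lambda$. The link in $Z$ of each vertex is
then a subgraph of $\Lambda$ of minimum degree at least $2$. It contains a
cycle, and so has at least $8$ vertices. If $Z$ has $\nu$ vertices, it
follows that $Z$ has at least $4\nu$ edges. On the other hand,
$\Lambda_i\subset\lk(a_i)$, so by \eqref{forest} at most $\nu-1$ edges of
$Z$ have any given color. There are only four colors, and this contradiction
proves the claim.

By the claim, every finite subcomplex of $X$ collapses to a graph. Exhaust
$X$ by finite connected subcomplexes $Z_0\subset Z_1\subset\cdots$ such that
$\pi_1Z_0\to H$ is onto. The image $F_j$ of $\pi_1Z_0$ in the free group
$\pi_1Z_j$ is free of finite rank, and $H$ is the direct limit of the
surjections $F_0\to F_1\to\cdots$. The ranks are eventually constant, and
free groups of finite rank are Hopfian, so these surjections are eventually
isomorphisms. Thus $H$ is free.
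\end{proof}

\section{Applications}

\subsection{Stable subgroups}

\begin{proof}[Proof of Theorem~\ref{A}]
It suffices to show that every subsequence of the integers $n$ has a further
subsequence along which the conclusion holds a.a.s. So we may assume we are
in one of the four cases below. In Cases 1, 3 and 4 we find a Morse clique
polygon, and Proposition~\ref{polygon} applies.

\emph{Case 1: $np\to c$ with $1\le c<\infty$.} Fix $\ell\ge 5$. The expected
number of subgraphs with at most $\ell+1$ vertices and more edges than
vertices is $O(1/n)$. So a.a.s.\ each cycle of length between $5$ and $\ell$
is induced, and no outside vertex has two neighbors on it. Such a cycle is a
Morse clique polygon. The number of cycles with these lengths converges to a
Poisson variable of mean $\sum_{j=5}^\ell c^j/(2j)$, see
\cite[Chapter~4]{Bol}. This mean tends to infinity with $\ell$, so a.a.s.\
there is a Morse clique polygon.

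\emph{Case 2: $np\to\infty$ and $p\le\frac12\sqrt{\log n/n}$.} This lies in
the range of Susse's theorem \cite{Sus}, which gives a.a.s.\ a Morse
hyperbolic surface subgroup. A Morse subgroup which is hyperbolic is stable
\cite[Theorem~4.8]{Tra}.

\emph{Case 3: $np^2\to\infty$ and $p=n^{-\alpha+o(1)}$ with
$0<\alpha\le1/2$.} We choose $\mathbf k$ so that
Proposition~\ref{random}(a) applies.
\begin{itemize}
\item If $\alpha>1/3$, take $\mathbf k=(1,1,2,2,2)$, so that $s=3$. The
graph $B_{\mathbf k}$ has $8$ vertices, $16$ edges and minimum degree $3$.
Its subgraphs on $7$ and $6$ vertices therefore have at most $13$ and $11$
edges, and those on $j\le5$ vertices have at most $\binom j2\le2j$ edges.
So $\rho=2$, and we have $np^2\to\infty$ and $np^3\to0$.
\item If $\alpha=1/4$, take $\mathbf k=(2,2,3,3,3)$, so that $s=5$. Three
vertices of $B_{\mathbf k}$ have degree $8$ and the others have smaller
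degree, so $\rho<4$. Thus $\alpha\rho<1<\alpha s$.
\item Otherwise, take all $k_i$ equal to $k=\lfloor1/(2\alpha)\rfloor+1$.
Then $s=2k>1/\alpha$, and $\rho=(3k-1)/2$ because $B_{\mathbf k}$ is
regular of degree $3k-1$. If $1/4<\alpha\le1/3$, then $k=2$ and
$\alpha\rho\le5/6$. If $\alpha<1/4$, then $\alpha\rho\le3/4+\alpha<1$.
\end{itemize}

\emph{Case 4: $p=n^{-o(1)}$.} Since $\beta<1/4$, we can fix $c$ with
$1/2<c<2(1-\beta)/3$. Let
\[
k=\Big\lceil\frac{c\log n}{\log(1/p)}\Big\rceil .
\]
Then $p^k=n^{-c+o(1)}$. Also $k\le n^{\beta+o(1)}$, because
$\log(1/p)\ge1-p\ge n^{-\beta}$. The four quantities in
Proposition~\ref{random}(b) are therefore at most
\[
n^{2\beta-1+o(1)},\quad n^{\beta+3c/2-1+o(1)},\quad
n^{1-2c+o(1)},\quad n^{\beta-c/2+o(1)},
\]
and each of these tends to $0$.
\end{proof}

The lower bound $1/n$ is sharp. If $p=c/n$ with $c<1$, then with probability
bounded away from zero $\Gamma$ is a forest, and $W_\Gamma$ is virtually
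free.

\subsection{Morse boundaries}

Theorem~\ref{A} gives Behrstock's conjecture, over a larger range of
densities than was conjectured.

\begin{cor}\label{circles}
If $\beta<1/4$ and $1/n\le p\le1-n^{-\beta}$, then a.a.s.\ the Morse
boundary of $W_\Gamma$ contains an embedded circle.
\end{cor}

Tran conjectured that the Morse boundary of $W_\Gamma$ is totally
disconnected unless $\Gamma$ has an induced cycle generating a stable
subgroup \cite[Conjecture~1.14]{Tra}. Graeber--Karrer--Lazarovich--Stark
\cite{GKLS} disproved this by finding such a cycle for a subgroup of index
two. They also noted an example where no finite-index reflection subgroup
has one. Theorem~\ref{B} shows that the conjecture remains false if one
allows arbitrary one-ended stable subgroups.

\begin{proof}[Proof of Theorem~\ref{B}]
The divergence is quadratic by Proposition~\ref{quad}. The plane of
Proposition~\ref{plane} gives a circle in the Morse boundary. Stable
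subgroups are virtually free by Proposition~\ref{free}.
\end{proof}

Cordes--Karrer--Ruane \cite{CKR} recently characterized the right-angled
Coxeter groups with totally disconnected Morse boundary. Their results also
give a stable surface subgroup whenever some component of the Morse boundary
is a circle. By Theorem~\ref{B}, it is not enough for a component to contain
a circle.

For densities closer to $1$ than those in Theorem~\ref{A} we do not obtain
surface subgroups, but we can verify a criterion of Cordes--Levcovitz. Call
$\Gamma$ \emph{wide-avoidant} if, for each wide set $\Delta$, any two
vertices are joined by a path which meets $\Delta$ at most in its endpoints.
If $\Gamma$ is wide-avoidant and $W_\Gamma$ is one-ended, then the Morse
boundary is connected \cite[Theorem~B]{CL}; see also \cite{Mu}.

\begin{prop}\label{top}
Let $0<\epsilon<1$ and $(1+\epsilon)\log n/n\le1-p\le n^{-1/5}$. Then
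a.a.s.\ the Morse boundary of $W_\Gamma$ is connected and has more than one
point.
\end{prop}

\begin{proof}
Let $V$ be the vertex set, let $q=1-p$ and $d=nq$, and let $G\in\G(n,q)$ be
the complement of $\Gamma$. Write $N[v]$ for the set consisting of $v$ and
its neighbors in $G$. For vertices $v,w$, possibly equal, put
$U=V\setminus(N[v]\cup N[w])$. We claim that a.a.s., for all $v$ and $w$,
the set $U$ is connected in $G$, and every vertex other than $v,w$ has a
$G$--neighbor in $U$.

By Chernoff's bounds there is $\eta=\eta(\epsilon)>0$ such that a.a.s.\ all
degrees in $G$ lie in $[\eta d,10d]$. Two given vertices have more than
$\eta d/4$ common neighbors with probability at most
$(4eq/\eta)^{\eta d/4}=o(n^{-2})$. So a.a.s., for all $v,w$, we have
$|U|\ge n-20d-2=(1-o(1))n$, and every vertex other than $v,w$ has at least
$\eta d/2-2$ neighbors in $U$.

Fix $v,w$, reveal the edges at these two vertices, and suppose that
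$|U|\ge n-20d-2$. Let $j_0=\lceil6/\epsilon\rceil$. The probability that $U$
has a subset of size between $j_0$ and $|U|/2$ with no $G$--edge to the rest
of $U$ is at most
\[
\sum_{j_0\le j\le\epsilon n/4}\big(ne^{-q(|U|-j)}\big)^j
+2^ne^{-q\epsilon n|U|/8}=O(n^{-3}).
\]
Here we used that $q(|U|-j)\ge(1+\epsilon/2)\log n$ throughout the sum, for
large $n$. So a.a.s.\ there is no such subset for any $v,w$. Every component
of $U$ has more than $j_0$ vertices, because $\eta d/2-2\to\infty$. Hence
$U$ is connected, which proves the claim.

Now let $\Delta$ be a clique or a wide set of $\Gamma$, and let
$T=V\setminus\Delta$. The subgraph of $G$ on $\Delta$ has either no
component containing an edge, or at least two such components. Suppose that
$T\subset N[v]\cup N[w]$, where either $v=w$ or $v,w\in T$. Then
$U\subset\Delta$, and the claim shows that there is exactly one such
component. So no such $v,w$ exist.

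Taking $v=w$, we see that every vertex has a $\Gamma$--neighbor in $T$.
Also, $T$ is connected in $\Gamma$, since vertices $v,w$ from different
components would satisfy $T\subset N[v]\cup N[w]$. Thus $\Gamma$ is
wide-avoidant, is not a clique, and is not separated by a clique. The last
two facts mean that $W_\Gamma$ is one-ended \cite{Dav}, so the Morse
boundary is connected.

Finally, $G$ is connected, so $V$ is not wide. Repeating a closed walk in
$G$ which visits every vertex gives the label of a bi-infinite geodesic.
This geodesic is Morse by Theorem~\ref{morse}, and it has two distinct
endpoints.
\end{proof}

\subsection{Commensurability}

Right-angled Artin groups have totally disconnected Morse boundary
\cite{CCS}, and the Morse boundary is a quasi-isometry invariant \cite{Cor}.
So Corollary~\ref{circles} and Proposition~\ref{top} together give the
following. Susse \cite{Sus} obtained the same conclusion for $np\to\infty$
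and $p<(1-\epsilon)\sqrt{\log n/n}$.

\begin{cor}\label{raag}
If $\epsilon>0$ and $1/n\le p\le1-(1+\epsilon)\log n/n$, then a.a.s.\
$W_\Gamma$ is not quasi-isometric, and hence not commensurable, to any
right-angled Artin group.
\end{cor}

Behrstock--Falgas-Ravry--Susse \cite{BFRS}, sharpening \cite{BFRHS}, proved
that $W_\Gamma$ a.a.s.\ has quadratic divergence when
\[
\frac{\sqrt{\sqrt6-2}+\epsilon}{\sqrt n}\ \le\ p\ \le\
1-\frac{(1+\epsilon)\log n}{n}.
\]
Corollary~\ref{raag} covers this entire range. Quadratic divergence rules
out relative hyperbolicity \cite{Sis}. Taking $p=1/2$ therefore gives a
generic version of all the conclusions of \cite{Beh}.

\begin{cor}
For a proportion tending to $1$ of the graphs $\Gamma$ on $n$ labeled
vertices, $W_\Gamma$ has quadratic divergence, is not relatively hyperbolic,
contains a stable closed hyperbolic surface subgroup, has a circle in its
Morse boundary, and is not quasi-isometric to a right-angled Artin group.
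\end{cor}

\section{Further questions}

The exponent $1/4$ in Theorem~\ref{A} is where the interval of choices for
$c$ in Case~4 becomes empty. We do not know whether anything changes there.

\begin{question}
Does the conclusion of Theorem~\ref{A} hold for all densities
$1/n\le p\le1-(1+\epsilon)\log n/n$?
\end{question}

The graph $\Omega$ is not wide-avoidant, since the link of $a_0$ lies in a
wide set. So Theorem~\ref{B} leaves room for a positive answer to the next
question, and by Proposition~\ref{top} this would go a long way toward the
previous one.

\begin{question}
Suppose the Morse boundary of a right-angled Coxeter group is non-empty and
connected. Must the group have a one-ended stable subgroup?
\end{question}

Total disconnectedness of the Morse boundary of $W_\Gamma$ can be decided
from $\Gamma$ by the algorithm of \cite{CKR}. Theorem~\ref{B} shows that the
following is a different problem.

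\begin{question}
Is there an algorithm which decides, given $\Gamma$, whether $W_\Gamma$ has
a stable closed hyperbolic surface subgroup?
\end{question}

\end{document}
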